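\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Independence polynomials with vertex weights]{Short proofs for the independence polynomial via vertex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Chudnovsky and P.~Seymour that claw-free graphs have real-rooted independence polynomials. It is a single induction, based on a weighted reduction at an arbitrary edge, and it uses no earlier result. We also show that the Christoffel--Darboux type identities, from which F.~Bencs deduced this theorem, all follow from one weighted count.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph in which every vertex $v$ carries a real weight $w_v\ge 0$. Its independence polynomial is
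\[
I(G,x)=\sum_{S}x^{|S|}\prod_{v\in S}w_v,
\]
where $S$ runs over the independent sets of $G$, including the empty one. Unless we call a graph \emph{weighted}, all its weights are $1$. A \emph{claw} is an induced $K_{1,3}$, and a graph without one is \emph{claw-free}.

Heilmann and Lieb \cite{HL} showed that matching polynomials are real-rooted, which amounts to the real-rootedness of $I(G,x)$ for line graphs. Chudnovsky and Seymour \cite{CS} extended this to all claw-free graphs. For this purpose they developed a theory of compatible polynomials and ran an auxiliary induction over simplicial cliques. Lass \cite{Lass} and Bencs \cite{Bencs} found proofs of another kind, in which a quadratic identity is evaluated at two conjugate roots.

The identities of Bencs require some notation. We write $N(u)$ for the set of neighbours of $u$, and $N[u]=N(u)\cup\{u\}$. For a subgraph $H$, the set $N[H]$ is the union of the sets $N[u]$ with $u\in V(H)$, and $d_H$ is the distance in $H$. The subgraphs induced by $S$ and by its complement are $G[S]$ and $G-S$; they inherit the weights of $G$. Let $\mathcal B$ be the family of nonempty connected bipartite induced subgraphs of $G$. Its members containing $u$ form $\mathcal B_u$, and $\mathcal B_{u,v}=\mathcal B_u\cap\mathcal B_v$.

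\begin{Th}[Bencs]\label{T1}
For any vertices $u,v$ of a graph $G$,
\begin{multline*}
I(G-u,x)I(G-v,x)-I(G,x)I(G-\{u,v\},x)\\
=\sum_{H\in\mathcal B_{u,v}}(-1)^{d_H(u,v)+1}x^{|V(H)|}I(G-N[H],x)^2 .
\end{multline*}
\end{Th}

\begin{Th}[Bencs]\label{T2}
Let $u$ be a vertex of a graph $G$. Denote the colour classes of $H\in\mathcal B_u$ by $A(H)$ and $B(H)$, where $u\in A(H)$, and their sizes by $a=a(H)$ and $b=b(H)$. Then
\begin{multline*}
I(G,x)I(G-u,y)-I(G-u,x)I(G,y)\\
=\sum_{H\in\mathcal B_u}(x^{a}y^{b}-x^{b}y^{a})\,I(G-N[H],x)I(G-N[H],y).
\end{multline*}
\end{Th}

\begin{Th}[Bencs]\label{T3}
Let $G$ be a graph, and let $p=p(H)$ and $r=r(H)$ be the sizes of the colour classes of $H\in\mathcal B$, in either order. Then
\begin{multline*}
xI'(G,x)I(G,y)-yI(G,x)I'(G,y)\\
=\sum_{H\in\mathcal B}(p-r)(x^{p}y^{r}-x^{r}y^{p})\,I(G-N[H],x)I(G-N[H],y).
\end{multline*}
\end{Th}

The arXiv version of \cite{Bencs} states Theorem~\ref{T3} with the left hand side negated. The sign above is the one obtained in the proof there, and $G=K_1$ confirms it.

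Bencs proves Theorem~\ref{T2} by sorting pairs of independent sets, and Theorem~\ref{T1} by a separate chain of cancelling bijections. We keep his sorting argument, but give each vertex its own variables. Theorem~\ref{T1} then follows by setting one variable to $0$, so the cancelling bijections can be dropped. (Other multivariate identities of this type appear in \cite{KSV}.)

Our main purpose is to show that, once weights are allowed, real-rootedness needs none of these identities.

\begin{Th}\label{T4}
If $G$ is a weighted claw-free graph, then every root of $I(G,x)$ is real and negative.
\end{Th}

With all weights equal to $1$ this is the theorem of Chudnovsky and Seymour. The weighted form was deduced from it by Engstr\"om \cite{Eng}.

The idea of our proof is to split $I(G,x)$ at an edge into three terms, which span a triangle in the complex plane. Each point on a side of this triangle is, up to a nonzero factor, the value of the independence polynomial of a smaller weighted claw-free graph. So no side ever meets the origin, and the origin cannot enter the triangle as $x$ moves.

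The closest earlier proof is that of Leake and Ryder \cite{LR}, who also use induction on weighted graphs and avoid simplicial cliques. They rely on the theorem of \cite{CS} that pairwise compatibility implies compatibility, and on Hurwitz's theorem. Their induction stops at triangle-free graphs, for which they invoke the weighted Heilmann--Lieb theorem. Our induction step works at every edge, so the only base case is the edgeless graph, and no interlacing or limit of weights is needed.

Splitting at a clique and examining the terms in pairs goes back to \cite{CS}, and the moving triangle is a direct substitute for the compatibility theorem of that paper. The graph in Lemma~\ref{L} is, without its weights, the edge projection of Mannino and Sassano \cite{MS}. It derives from a reduction by which Lov\'asz and Plummer \cite{LP} compute the independence number of claw-free graphs. The step that we have not found in the literature is to weight this graph so that \eqref{mix} holds, and to base the induction on it.

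In Section~2 we derive Theorems~\ref{T1}, \ref{T2} and~\ref{T3}. Section~3 contains the whole proof of Theorem~\ref{T4} and does not depend on Section~2.

\section{Proof of the identities}

Take variables $\bx=(x_z)$ and $\by=(y_z)$ indexed by $V(G)$. Put $\bx^S=\prod_{z\in S}x_z$, and let $I(G,\bx)$ be the sum of $\bx^S$ over the independent sets $S$. The product
\[
\bigl(I(G,\bx)-I(G-u,\bx)\bigr)\,I(G-u,\by)
\]
is the sum of $\bx^S\by^T$ over the pairs of independent sets with $u\in S\setminus T$. Sort these pairs by the component $H$ of $u$ in $G[S\cup T]$. The vertices of $S\cap T$ are isolated in $G[S\cup T]$ and differ from $u$, so they lie outside $H$. Hence $H\in\mathcal B_u$, and $S$ and $T$ meet $H$ in $A(H)$ and $B(H)$. For a given $H$, the remaining parts of $S$ and $T$ are two arbitrary independent sets of $G-N[H]$. The product therefore equals
\[
\sum_{H\in\mathcal B_u}\bx^{A(H)}\by^{B(H)}I(G-N[H],\bx)I(G-N[H],\by).
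\]
Exchanging $\bx$ with $\by$ and subtracting, we obtain
\begin{multline}\label{CD}
I(G,\bx)I(G-u,\by)-I(G-u,\bx)I(G,\by)\\
=\sum_{H\in\mathcal B_u}\Delta_H\,I(G-N[H],\bx)I(G-N[H],\by),
\end{multline}
where $\Delta_H=\bx^{A(H)}\by^{B(H)}-\bx^{B(H)}\by^{A(H)}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
In \eqref{CD} put $x_v=0$, and set all other variables of both families equal to $x$. The left hand side becomes that of the theorem. If $v\notin V(H)$, then $\Delta_H=0$. If $v\in V(H)$, then $v$ is not a vertex of $G-N[H]$, and $\Delta_H=(-1)^{d_H(u,v)+1}x^{|V(H)|}$, because $v\in A(H)$ exactly when $d_H(u,v)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In \eqref{CD} put $x_z=x$ and $y_z=y$ for all $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
As in \cite{Bencs}, sum Theorem~\ref{T2} over $u$. On the left use
\[
\sum_{u}I(G-u,x)=|V(G)|\,I(G,x)-xI'(G,x),
\]
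which holds since a set of size $k$ omits $|V(G)|-k$ vertices. On the right, each $H$ occurs $p$ times with the factor $x^py^r-x^ry^p$, and $r$ times with its negative.
\end{proof}

\section{Claw-free graphs}

\begin{Lem}\label{L}
Let $uv$ be an edge of a weighted claw-free graph $G$, and let $0\le t\le1$. There is a weighted claw-free graph $G_t$, with fewer vertices than $G$, such that
\begin{equation}\label{mix}
I(G_t,x)=t\,I(G-N[u],x)+(1-t)\,I(G-N[v],x).
\end{equation}
\end{Lem}

\begin{proof}
Put
\[
P=N(v)\setminus N[u],\quad Q=N(u)\setminus N[v],\quad R=V(G)\setminus(N[u]\cup N[v]),
\]
so that $G-N[u]=G[P\cup R]$ and $G-N[v]=G[Q\cup R]$. As $G$ has no claw, $N(y)\setminus N[z]$ is a clique for every edge $yz$. In particular, $P$ and $Q$ are cliques. Obtain $G_t$ from $G[P\cup Q\cup R]$ by adding all missing edges between $P$ and $Q$, and multiplying the weights in $P$ by $t$ and those in $Q$ by $1-t$.

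An independent set of $G_t$ has at most one vertex in the clique $P\cup Q$. On both sides of \eqref{mix}, its original weight is multiplied by $t$ if it meets $P$, by $1-t$ if it meets $Q$, and by $1$ if it lies in $R$. No other sets occur on the right, so \eqref{mix} holds.

A claw of $G_t$ centred in $R$ would be a claw of $G$. The neighbours in $G_t$ of a vertex $y\in P$ are covered by two cliques, namely $P\cup Q$ and $N(y)\cap R\subseteq N(y)\setminus N[v]$, so no claw is centred at $y$. By symmetry none is centred in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We show by induction on $|V(G)|$ that $I(G,x)$ has no root in $\Omega=\mathbb C\setminus(-\infty,0]$. If $G$ has no edge, this is clear from $I(G,x)=\prod_v(1+w_vx)$. Otherwise take any edge $uv$, and put
\[
f=I(G-\{u,v\},x),\quad g=xI(G-N[u],x),\quad h=xI(G-N[v],x).
\]
An independent set contains at most one of $u$ and $v$, so
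\[
I(G,x)=f+w_ug+w_vh.
\]
Thus it suffices to show that for $x\in\Omega$ the triangle $T(x)\subset\mathbb C$, the convex hull of $f(x)$, $g(x)$ and $h(x)$, does not contain $0$.

First consider its sides. For $s\ge0$, the polynomial $f+sg$ is the independence polynomial of $G-v$ with the weight of $u$ changed to $s$. Likewise $f+sh$ comes from $G-u$. For $0\le t\le 1$, Lemma~\ref{L} gives $tg+(1-t)h=xI(G_t,x)$. By induction none of these polynomials vanishes in $\Omega$. Hence for $x\in\Omega$ no side of $T(x)$ contains $0$.

Now let $Z=\{x\in\Omega: 0\in T(x)\}$. This set is closed in $\Omega$, since the corners move continuously with $x$. It is also open: a triangle that contains $0$, but not on a side, is nondegenerate and has $0$ in its interior, and this persists when the corners move slightly. Finally $1\notin Z$, because $f(1)$, $g(1)$ and $h(1)$ are positive. As $\Omega$ is connected, $Z$ is empty.
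\end{proof}

\end{document}
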